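\documentclass[oneside,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{con}[lem]{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hb}{\mathrm H_{\mathrm b}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\SU}{SU}

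\begin{document}

\title[A short proof of bounded-cohomological stability]{A short proof of bounded-cohomological stability for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De la Cruz Mengual and Hartnick that the symplectic, orthogonal and unitary groups are stable in continuous bounded cohomology. The Stiefel complex is contracted by coning towards one random isotropic flag, and a sign argument takes the place of Quillen's spectral sequence. The proof gives stability in degree $q$ from rank $q+1$ on, and it includes the quaternionic families.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stability in continuous bounded cohomology}
Let $\Hb^\bullet(G)$ be the continuous bounded cohomology of a Lie group $G$ with trivial real coefficients. Following \cite{DMH}, a sequence $G_0<G_1<\cdots$ is called \emph{bc-stable} with \emph{stability range} $r(q)$ if the restriction map $\Hb^q(G_{r+1})\to\Hb^q(G_r)$ is bijective whenever $r\geq r(q)$. For the classical groups this property is a test of the isomorphism conjecture \cite{Monod-ICM}, according to which continuous bounded cohomology and continuous cohomology agree for connected semisimple Lie groups with finite center.

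The general and special linear groups were treated by Monod \cite{Monod-Stab}. For the symplectic, orthogonal and unitary groups the following is known.
\begin{itemize}
\item De la Cruz Mengual and Hartnick \cite[Theorem A]{DMH} proved bc-stability with a range exponential in $q$. They contract the $L^\infty$-complex of a Stiefel complex in low degrees, and then apply their version of Quillen's criterion \cite{DMH0}.
\item Kastenholz and Sroka \cite{KS} obtained the range $2q+3$ for the real symplectic and split orthogonal groups. They develop uniformly bounded simplicial methods, apply the same criterion to arithmetic lattices, and return to the Lie groups through \cite{Monod-SS}.
\item Finer results in low degrees are due to Blatz \cite{Blatz}; see \cite[Section 1]{GCQ} for an account and an application in degree four.
\end{itemize}
The aim of this article is a direct proof for all these families at once.

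\subsection{Main results}
\begin{thmx}\label{A}
Let $(G_r)_{r\geq0}$ be one of the sequences
\[
\begin{array}{ll}
\Sp_{2r}(\R),\quad \Sp_{2r}(\C), & \\[2pt]
\OO_{2r+d}(\C),\quad \SO^*(4r+2d) & \text{with } d\in\{0,1\},\\[2pt]
\OO(d+r,r),\quad \UU(d+r,r),\quad \Sp(d+r,r)\quad & \text{with } d\in\N.
\end{array}
\]
Then the restriction map $\Hb^q(G_{r+1})\to\Hb^q(G_r)$ is bijective for $q<r$ and injective for $q=r$. In particular, $(G_r)$ is bc-stable with range $q+1$.
\end{thmx}

This contains \cite[Theorem A]{DMH}, together with the two quaternionic families left aside there. The two corollaries of that theorem are recovered as well, without a parity condition on $d$.

\begin{corx}\label{B}
For all $d$ as above, the sequences $\SO_{2r+d}(\C)$, $\SO(d+r,r)$ and $\SU(d+r,r)$ are bc-stable with range $q+1$, and $\SO_0(d+r,r)$ is bc-stable with range $q+2$.
\end{corx}

\begin{corx}\label{Cor}
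Let $(G_r)$ be a sequence from Theorem \ref{A} or Corollary \ref{B} whose members are connected simple Lie groups for $r\geq3$. Then every nested sequence of lattices $\Gamma_r<G_r$ is bc-stable with range $q+2$.
\end{corx}

\subsection{Contracting the Stiefel complex}
Each group $G=G_r$ in Theorem \ref{A} is the automorphism group of a formed space $(V,\omega)$ of rank $r$; see Section \ref{sec:formed}. We use the same complex as \cite{DMH}, where it is traced back to Vogtmann \cite{Vogtmann}.

\begin{con}
For $0\leq p\leq r$, let $Y_p$ be the set of $p$-tuples of lines in $V$ which span a totally isotropic subspace of dimension $p$. Thus $Y_0$ consists of the empty tuple, and $Y_p$ is the space $X_{p-1}$ of \cite{DMH}. These homogeneous $G$-spaces form the \emph{Stiefel complex}. Deleting entries and taking alternating sums gives a cochain complex
\begin{equation}\label{complex}
0\longrightarrow \R=L^\infty(Y_0)\xrightarrow{\ \delta\ }L^\infty(Y_1)\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }L^\infty(Y_r).
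\end{equation}
\end{con}

\begin{thmx}\label{D}
The complex \eqref{complex} is exact at $L^\infty(Y_p)$ for all $p\leq r-1$.
\end{thmx}

In \cite{DMH} this is shown for $p$ up to about $\log_2r$. There the auxiliary vertices of a chain homotopy are drawn one after another from linear sections of the isotropic quadric, and most of the work goes into constructing and controlling their joint law. We keep the idea of a random homotopy, but take all auxiliary vertices from a single maximal isotropic subspace. They are then automatically perpendicular to each other, and a flag in that subspace determines them uniquely. The only random object is the flag, and Haar measure is the only measure needed to choose it.

\subsection{From acyclicity to stability}
Let $A^p\subset L^\infty(Y_p)$ be the submodule of \emph{alternating} functions, that is, of those which change sign when two entries are exchanged.

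\begin{thmx}\label{E}
Let $r\geq2$ and $G=G_r$.
\begin{enumerate}
\item[(i)] There is an isomorphism $\Hb^\bullet(G;A^1)\cong\Hb^\bullet(G_{r-1})$ under which $\delta\colon\R\to A^1$ induces the restriction map.
\item[(ii)] For $2\leq p\leq r$ we have $\Hb^\bullet(G;A^p)=0$ in all degrees.
\end{enumerate}
\end{thmx}

Theorem \ref{A} follows from Theorems \ref{D} and \ref{E} by dimension shifting. No spectral sequence and no induction on the rank are involved, and no result of \cite{DMH,DMH0,KS} is used. From the theory of bounded cohomology we need only the three textbook facts stated in Subsection \ref{background}.

\begin{rem}
Both halves of the argument have precedents. Contracting towards a fixed flag is the idea behind the Solomon--Tits theorem, and our recursive cone formula is the classical one from the method of acyclic models. Monod \cite{Monod-SS} proved a measurable Solomon--Tits theorem for buildings and combined it with induction and amenability to obtain vanishing results. In ordinary homology, it is known that unordered complexes can give slope-one stability once $2$ is invertible; see Kupers--Miller--Patzt \cite{KMP} and Bernard--Miller--Sroka \cite{BMS} for general linear groups. Theorem \ref{E}(ii) is an instance of the same principle.
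\end{rem}

\subsection{Conventions}
We have $0\in\N$. The line through a vector $v$ is written $[v]$, and the span of a tuple $x$ of lines or vectors is written $\spn{x}$. Null sets in a Lie group refer to Haar measure.

\section{Formed spaces and the Stiefel complex}\label{sec:formed}

\subsection{Formed spaces}
Let $\K\in\{\R,\C,\bbH\}$ and $\varepsilon=\pm1$. Let $\sigma$ be the standard conjugation of $\K$ or, if $\K=\C$, possibly the identity. A \emph{formed space} is a finite-dimensional right $\K$-vector space with a non-degenerate biadditive form $\omega$ such that
\[
\omega(va,wb)=\sigma(a)\,\omega(v,w)\,b\qquad\text{and}\qquad\omega(w,v)=\varepsilon\,\sigma(\omega(v,w)).
\]
The \emph{hyperbolic plane} $\mathcal H$ has a basis $e,f$ with $\omega(e,e)=\omega(f,f)=0$ and $\omega(e,f)=1$. Starting from a formed space $V_0$ of dimension $d$, we form the orthogonal sums $V_r:=\mathcal H\oplus V_{r-1}$ and put $G_r:=\Aut(V_r)$. The sequences of Theorem \ref{A} arise as follows.
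\[
\begin{array}{l|l|l|l}
\K&\omega&V_0&G_r\\\hline
\R,\C&\text{alternating}&d=0&\Sp_{2r}(\K)\\
\C&\text{symmetric}&d\leq1&\OO_{2r+d}(\C)\\
\bbH&\text{skew-Hermitian}&d\leq1&\SO^*(4r+2d)\\
\R,\C,\bbH&\text{Hermitian}&\text{positive definite}&\OO(d+r,r),\ \UU(d+r,r),\ \Sp(d+r,r)
\end{array}
\]
From now on $r\geq1$, $V:=V_r$ and $G:=G_r$. We number the hyperbolic summands $\spn{e_i,f_i}$ so that $V=\spn{e_1,f_1}\oplus\dots\oplus\spn{e_p,f_p}\oplus V_{r-p}$ for all $p\leq r$. The \emph{standard flag} consists of the totally isotropic subspaces
\[
L_p:=\spn{e_1,\dots,e_p}\qquad(0\leq p\leq r).
\]
Two classical facts will be used.
\begin{itemize}
\item[(W)] Every bijective linear isometry between subspaces of $V$ extends to an element of $G$. This is Witt's theorem \cite[\S4, no.~3]{Bourbaki}.
\item[(C)] The subgroup $\Aut(\spn{e_r,f_r})$ meets every connected component of $G$. Indeed, $G$ is connected unless it is an orthogonal group. In that case its group of components is generated by the reflections in $e_r+f_r$ and $e_r-f_r$.
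\end{itemize}

\subsection{Chains and cochains}
By (W), the group $G$ is transitive on each $Y_p$. Hence $Y_p$ carries a unique invariant measure class, and for any given $y\in Y_p$,
\begin{equation}\label{null}
\text{a Borel set $Z\subset Y_p$ is null}\iff\{g\in G\mid gy\in Z\}\text{ is null.}
\end{equation}
In particular, the preimage of a null set under the deletion of an entry is null.

The boundary operator $\partial\colon\Z[Y_p]\to\Z[Y_{p-1}]$ is given by
\[
\partial(y_1,\dots,y_p):=\sum_{i=1}^p(-1)^{i-1}(y_1,\dots,\widehat{y_i},\dots,y_p),
\]
and $\partial:=0$ on $\Z[Y_0]$. We extend functions linearly to chains. The coboundary in \eqref{complex} is then $\delta\varphi:=\varphi\circ\partial$.

For a line $c$ and a tuple $y=(y_1,\dots,y_p)$ we put $c*y:=(c,y_1,\dots,y_p)$. Extending this linearly to chains $z$, we have
\begin{equation}\label{cone}
\partial(c*z)=z-c*\partial z.
\end{equation}

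\section{Acyclicity}

We first contract the simplices which are in general position with respect to the standard flag, and then average over $G$. Throughout this section, $0\leq p\leq r-1$.

\subsection{Generic simplices and their cone points}
\begin{defn}
A tuple $x\in Y_p$ is \emph{generic} if, for every $k\leq p$ and every subtuple $y$ of $x$ of length $k$, the form $\omega$ is a perfect pairing between $L_k$ and $\spn y$. The generic tuples form an open subset $Y_p^\circ\subset Y_p$, and their faces are generic.
\end{defn}

\begin{lem}\label{generic}
For every $x\in Y_p$, the tuple $gx$ is generic for almost every $g\in G$.
\end{lem}
\begin{proof}
It suffices to consider the condition for one subtuple $y$, say of length $k$. By (W) we may assume that $y=([f_1],\dots,[f_k])$. The condition on $gy$ then reads $D(g)\neq0$, where $D(g)$ is the determinant of the matrix $(\omega(e_i,gf_j))_{i,j\leq k}$, viewed as an $\R$-linear endomorphism of $\K^k$. The function $D$ is real-analytic. Since $k<r$, it equals $1$ on $\Aut(\spn{e_r,f_r})$. By (C) it vanishes identically on no component of $G$, so its zero set is null.
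\end{proof}

\begin{lem}\label{apex}
For $x\in Y_p^\circ$, the subspace
\[
c(x):=L_{p+1}\cap\spn x^\perp
\]
is an isotropic line which depends continuously on $x$. It is perpendicular to $\spn x+L_p$ and not contained in $\spn x+L_p$.
\end{lem}
\begin{proof}
The pairing between $L_p$ and $\spn x$ is perfect. Hence $L_p\cap\spn x^\perp=0$, and there is a unique $l\in L_p$ with $e_{p+1}+l\perp\spn x$. This vector depends continuously on $x$, and $c(x)=[e_{p+1}+l]$. As $L_{p+1}$ is totally isotropic, $c(x)$ is isotropic and perpendicular to $L_p$.

Suppose that $e_{p+1}+l=v+l'$ with $v\in\spn x$ and $l'\in L_p$. Then $v\in L_{p+1}\subset L_p^\perp$, so $v=0$ by perfectness. This gives $e_{p+1}\in L_p$, which is false.
\end{proof}

\subsection{The contraction}
\begin{lem}\label{contraction}
The recursion
\[
h(x):=c(x)*(x-h\partial x)\qquad(x\in Y_p^\circ)
\]
defines homomorphisms $h\colon\Z[Y_p^\circ]\to\Z[Y_{p+1}]$ with the following properties.
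\begin{enumerate}
\item[(i)] There are finitely many continuous maps $\tau_j\colon Y_p^\circ\to Y_{p+1}$ and fixed signs such that $h(x)=\sum_j\pm\tau_j(x)$ and $\spn{\tau_j(x)}\subset\spn x+L_{p+1}$.
\item[(ii)] We have $\partial h+h\partial=\mathrm{id}$ on $\Z[Y_p^\circ]$.
\end{enumerate}
\end{lem}
\begin{proof}
For $p=0$ the recursion sends the empty tuple to the vertex $(L_1)$, and both claims hold. Let $p\geq1$, assume the claims for $p-1$, and put $z:=x-h\partial x$.

By (i) for $p-1$, the chain $z$ is a signed sum of tuples $y\in Y_p$ which depend continuously on $x$ and satisfy $\spn y\subset\spn x+L_p$. By Lemma \ref{apex}, the isotropic line $c(x)$ is perpendicular to $\spn y$ and not contained in it. Hence $c(x)*y\in Y_{p+1}$, and (i) follows.

By (ii) for $p-1$, we have $\partial z=\partial x-\partial h\partial x=h\partial\partial x=0$. Thus \eqref{cone} gives $\partial h(x)=z$, which is (ii).
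\end{proof}

For example, if $x$ is a generic vertex, then $h(x)=(c,x)-(c,L_1)$ is the path from $L_1$ to $x$ through $c=L_2\cap x^\perp$.

\subsection{Proof of Theorem \ref{D}}
Fix a probability measure $\mu$ on $G$ equivalent to Haar measure. For a bounded Borel function $\psi$ on $Y_{p+1}$, define $\Psi\colon G\times Y_p\to\R$ by $\Psi(g,y):=\psi(g\,h(y))$ if $y$ is generic, and $\Psi(g,y):=0$ otherwise. Put
\[
T\psi(x):=\int_G\Psi(g,g^{-1}x)\,d\mu(g)\qquad(x\in Y_p).
\]
By Lemma \ref{contraction}(i), both $\Psi$ and $T\psi$ are bounded Borel functions.

Suppose that $\psi=0$ almost everywhere. Applying \eqref{null} to the points $\tau_j(y)$, we see that $\Psi(\,\cdot\,,y)=0$ almost everywhere, for each $y$. By Fubini's theorem, for almost every $g$ the function $\Psi(g,\,\cdot\,)$ vanishes almost everywhere, and then so does its translate $x\mapsto\Psi(g,g^{-1}x)$. By Fubini's theorem again, $T\psi=0$ almost everywhere. Thus $T$ descends to an operator $L^\infty(Y_{p+1})\to L^\infty(Y_p)$.

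Now let $\varphi$ be a bounded Borel function on $Y_p$, and let $x\in Y_p$. By Lemma \ref{generic}, the tuple $g^{-1}x$ and its faces are generic for almost every $g$. Lemma \ref{contraction}(ii) therefore yields
\[
(T\delta\varphi+\delta T\varphi)(x)=\int_G\varphi\big(g\,(\partial h+h\partial)(g^{-1}x)\big)\,d\mu(g)=\varphi(x),
\]
where the term $\delta T\varphi$ is absent for $p=0$. Hence $T\delta+\delta T=\mathrm{id}$ on $L^\infty(Y_p)$, which proves exactness.\qed

\section{The sign argument}

\subsection{Background on bounded cohomology}\label{background}
A \emph{coefficient module} for a Lie group $H$ is the dual of a separable Banach space with a continuous isometric linear $H$-action. Morphisms are the weak-$*$ continuous equivariant operators. Weak-$*$ closed submodules, and the quotients by them, are again coefficient modules, and $\Hb^0(H;E)=E^H$. The spaces $L^\infty(Y_p)$ and $A^p$ are coefficient $G$-modules, and $\delta$ is a morphism. We use the following facts from \cite{Monod-Book}.
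\begin{itemize}
\item[(B1)] A short exact sequence of coefficient $H$-modules induces a long exact sequence in $\Hb^\bullet(H;-)$ \cite[8.2.1]{Monod-Book}.
\item[(B2)] Let $Q<H$ be closed, let $\chi\colon Q\to\{\pm1\}$ be a continuous character, and put
\[
\Ind_Q^H\chi:=\{F\in L^\infty(H)\mid F(\,\cdot\,s)=\chi(s)F\text{ for all }s\in Q\}.
\]
Then $\Hb^\bullet(H;\Ind_Q^H\chi)\cong\Hb^\bullet(Q;\R_\chi)$. For trivial $\chi$, the inclusion of the constants corresponds to restriction from $H$ to $Q$ \cite[\S10.1]{Monod-Book}.
\item[(B3)] If $N$ is a closed amenable normal subgroup of $H$, then inflation is an isomorphism $\Hb^\bullet(H/N;E^N)\cong\Hb^\bullet(H;E)$ for every coefficient module $E$ \cite[8.5.2, 8.5.3]{Monod-Book}. In particular, $\Hb^\bullet(H;E)=0$ if $E^N=0$.
\end{itemize}

\subsection{Proof of Theorem \ref{E}}\label{proofE}
Let $1\leq p\leq r$. Let $Q_p<G$ be the group of elements which permute the lines $[e_1],\dots,[e_p]$, and let $\sgn\colon Q_p\to\{\pm1\}$ be the sign of the permutation. Every permutation occurs, by (W). Hence pulling back along the orbit map of $([e_1],\dots,[e_p])$ identifies $A^p$ with $\Ind_{Q_p}^G\sgn$. By (B2),
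\[
\Hb^\bullet(G;A^p)\cong\Hb^\bullet(Q_p;\R_{\sgn}).
\]

The action on $L_p^\perp/L_p\cong V_{r-p}$ defines a retraction $\pi_p\colon Q_p\to G_{r-p}$. Its kernel $N_p$ is amenable. Indeed, restriction to $L_p$ maps $N_p$ onto the monomial group $(\K^\times)^p\rtimes\mathrm{Sym}(p)$, which is amenable. The kernel of this map acts trivially on $L_p$, on $L_p^\perp/L_p$ and, by duality, on $V/L_p^\perp$, so it is nilpotent.

(i) For $p=1$ the character $\sgn$ is trivial, and $\delta\colon\R\to A^1$ induces restriction from $G$ to $Q_1$. By (B3), the map $\pi_1^*\colon\Hb^\bullet(G_{r-1})\to\Hb^\bullet(Q_1)$ is an isomorphism. Since $\pi_1$ is a retraction, the inverse of $\pi_1^*$ is restriction from $Q_1$ to $G_{r-1}$.

(ii) For $p\geq2$, let $t\in G$ act trivially on $V_{r-2}$ and by
\[
e_1\mapsto e_2,\quad e_2\mapsto-e_1,\quad f_1\mapsto f_2,\quad f_2\mapsto-f_1.
\]
Then $t\in N_p$ and $\sgn(t)=-1$. Hence $(\R_{\sgn})^{N_p}=0$, and (B3) gives $\Hb^\bullet(Q_p;\R_{\sgn})=0$.\qed

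\subsection{Proof of Theorem \ref{A}}
With a view to Corollary \ref{B}, we state the last step for subgroups of $G$.

\begin{lem}\label{shift}
Let $r\geq2$, and let $H<G$ be a closed subgroup with $\Hb^\bullet(H;A^p)=0$ for $2\leq p\leq r$. Then $\Hb^q(H)\to\Hb^q(H;A^1)$ is bijective for $q\leq r-2$ and injective for $q=r-1$.
\end{lem}
\begin{proof}
Antisymmetrization projects $L^\infty(Y_p)$ onto $A^p$ and commutes with $\delta$. By Theorem \ref{D}, the complex $A^\bullet$ is therefore exact at $A^p$ for $p\leq r-1$. For such $p$, put $E^p:=A^p/\ker\delta$. Then $E^0=\R$, the map $\delta$ embeds $E^p$ into $A^{p+1}$, and we have exact sequences of coefficient modules
\begin{equation}\label{ses}
0\longrightarrow E^p\longrightarrow A^{p+1}\longrightarrow E^{p+1}\longrightarrow0\qquad(0\leq p\leq r-2).
\end{equation}
Let $q\leq r-2$. Applying (B1) to \eqref{ses} for $p=1,\dots,q$, we find
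\[
\Hb^q(H;E^1)\cong\Hb^{q-1}(H;E^2)\cong\cdots\cong\Hb^0(H;E^{q+1})\hookrightarrow\Hb^0(H;A^{q+2})=0.
\]
The lemma now follows from (B1), applied to \eqref{ses} for $p=0$.
\end{proof}

By Theorem \ref{E}, the lemma applies to $H=G$. It shows, for $r\geq2$, that the restriction map $\Hb^q(G_r)\to\Hb^q(G_{r-1})$ is bijective for $q\leq r-2$ and injective for $q=r-1$. Replacing $r$ by $r+1$ gives Theorem \ref{A}, the remaining case $q=r=0$ being trivial.\qed

\subsection{Proof of Corollary \ref{B}}
The groups $\UU(d+r,r)$ and $\SU(d+r,r)$ both map onto $\mathrm{PU}(d+r,r)$ with abelian kernel. By (B3), restriction from the former to the latter is bijective in all degrees. This settles the unitary case.

Now let $G$ be an orthogonal group with $r\geq2$, and write $SG_r$ for the subgroup of determinant one in $G_r$. Let $H$ be either $SG_r$ or, in the real case, $\SO_0(d+r,r)$. Then $H$ is an open normal subgroup of finite index in $G$. It contains the element $t$ from Subsection \ref{proofE}, because $t$ lies on a one-parameter group of rotations.

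Let $2\leq p\leq r$. Splitting $G$ into the finitely many open double cosets $HgQ_p$ writes the $H$-module $A^p$ as a direct sum of the modules induced from the characters $s\mapsto\sgn(g^{-1}sg)$ of the groups $H\cap gQ_pg^{-1}$. Such a character is non-trivial on the amenable normal subgroup $H\cap gN_pg^{-1}$, which contains $gtg^{-1}$. Hence $\Hb^\bullet(H;A^p)=0$ by (B2) and (B3). Moreover, $G=HQ_1$ by (C), so $H$ is transitive on $Y_1$. Lemma \ref{shift} and (B2) now show that restriction is an isomorphism
\begin{equation}\label{res}
\Hb^q(H)\cong\Hb^q(H\cap Q_1)\qquad(q\leq r-2).
\end{equation}

We claim that $\pi_1(H\cap Q_1)=SG_{r-1}$. An element of $Q_1$ acts on $L_1$ and $V/L_1^\perp$ by mutually inverse scalars, so $\pi_1$ preserves determinants. This proves the claim for $H=SG_r$. The group $\SO_0(d+r,r)$ has index two in $SG_r$. Its other coset contains an element of $\ker\pi_1$, namely the map which is $-1$ on $\spn{e_1,f_1}$ and the identity on $V_{r-1}$. So the claim holds for this group too. By (B3), in both cases
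\[
\pi_1^*\colon\Hb^\bullet(SG_{r-1})\longrightarrow\Hb^\bullet(H\cap Q_1)
\]
is an isomorphism.

For $H=SG_r$ its inverse is restriction to $SG_{r-1}$, so \eqref{res} gives the range $q+1$ for $(SG_r)$. Comparing \eqref{res} for the two choices of $H$, we also see that restriction from $\SO(d+r,r)$ to $\SO_0(d+r,r)$ is bijective in degrees $q\leq r-2$. This gives the range $q+2$ for the identity components.\qed

\subsection{Proof of Corollary \ref{Cor}}
As in \cite{DMH}, we appeal to \cite[Corollary 1.4]{Monod-SS}: if $\mathbf G$ is a connected, simply connected, almost simple group of rank $r$ over a local field $k$, then restriction from $\mathbf G(k)$ to any lattice is bijective on $\Hb^q$ for $q<2r$.

Degree $0$ is trivial, so let $q\geq1$ and $r\geq q+2$. Then $G_r$ is the quotient of such a group $\mathbf G(k)$ by a finite central subgroup, where $k\in\{\R,\C\}$. Apply Monod's result to the preimage of $\Gamma_r$, and remove the finite kernels by (B3). It follows that $\Hb^q(G_r)\to\Hb^q(\Gamma_r)$ is bijective, and likewise for $r+1$. These maps commute with restriction along the two sequences, so Theorem \ref{A} and Corollary \ref{B} finish the proof.\qed

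\end{document}
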